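\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem*{definition*}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{question}[theorem]{Question}
  \newtheorem{example}[theorem]{Example}

\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

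\begin{document}
\title{N\'eron--Popescu Desingularization for Non-Affine Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether every regular morphism of Noetherian schemes is a limit of smooth morphisms. The answer is yes if the source and target have ample families of line bundles or are regular, with no restriction on the characteristic, and no in general. We also prove the graded form of Popescu's theorem over an arbitrary Noetherian graded base.
\end{abstract}
\maketitle

\section{Introduction}

Regular morphisms take the place of smooth morphisms when finite type hypotheses are not available. Completions of excellent rings and separable field extensions are the standard examples.

\begin{definition*}[{\cite[6.8.1]{EGA}}]
A morphism of Noetherian schemes $f\colon X\to S$ is \emph{regular} if
\begin{itemize}
\item $f$ is flat, and
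\item the fibers of $f$ are geometrically regular.
\end{itemize}
\end{definition*}

Popescu's theorem says that a regular homomorphism of Noetherian rings $R\to\Lambda$ is \emph{ind-smooth}, meaning that $\Lambda$ is a filtered colimit of smooth $R$-algebras \cite{Pop85,Pop86} (see also \cite{Swan}, \cite{Spi}, and \cite[Tag 07GC]{Stacks}). It extends N\'eron's desingularization over discrete valuation rings \cite{Neron}, it implies Artin approximation for excellent henselian local rings, and it is the usual way to pass from smooth algebras to regular rings (as in \cite{Panin}).

The theorem concerns rings, and it is applied to schemes one affine open at a time. This suffices for problems that satisfy Zariski descent, but it does not produce a smooth scheme over which a given object on $X$ is defined. If smoothness is dropped there is a global statement: a morphism of quasi-compact quasi-separated schemes is a limit of finitely presented morphisms (\cite[Appendix C]{TT}, \cite[Theorem 1.1.2]{Temkin}). The difficulty in keeping smoothness is that the smooth algebras obtained on two affine opens have nothing to do with each other on the intersection.

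Our main theorem decides whether Popescu's theorem globalizes. Call $X\to S$ \emph{pro-smooth} if $X$ is the limit of a directed inverse system of smooth finitely presented $S$-schemes with affine transition maps. The condition of having \emph{enough line bundles} is given in Definition \ref{D:enough}. It holds for every scheme with an ample family of line bundles (e.g.~a scheme quasi-projective over a ring), and for every regular Noetherian scheme, separated or not.

\begin{theorem}\label{T:main}\leavevmode
\begin{enumerate}[i.]
\item Let $f\colon X\to S$ be a morphism of quasi-compact quasi-separated schemes, both of which have enough line bundles. Then the following are equivalent:
\begin{enumerate}
\item[\rm(lim)] $f$ is pro-smooth.
\item[\rm(loc)] $X$ is covered by affine opens $U$, each mapping to an affine open $V\subseteq S$, such that $\OO(V)\to\OO(U)$ is ind-smooth.
\end{enumerate}
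If $X$ and $S$ are Noetherian, these are also equivalent to
\begin{enumerate}
\item[\rm(reg)] $f$ is regular.
\end{enumerate}
\item Over any field there are a reduced affine surface $S$, a Noetherian scheme $X$, and a regular morphism $X\to S$ such that $X$ is not the limit of any diagram of smooth $S$-schemes.
\end{enumerate}
\end{theorem}

Part (i) is proved in \S\ref{S:proof} and part (ii) in \S\ref{S:counter}. The scheme $X$ in part (ii) is not separated. We do not decide the case of separated schemes without enough line bundles (Question \ref{Q:separated}).

\begin{remark}
The base in part (i) may be singular, non-reduced, or of mixed characteristic. For instance, let $X$ be any Noetherian scheme that is flat over $\ZZ$ with regular fibers. Then $X$ is a limit of smooth $\ZZ$-schemes, so every finitely presented $X$-scheme, perfect complex, or Azumaya algebra on $X$ is pulled back from a smooth $\ZZ$-scheme.
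\end{remark}

\begin{remark}
The implication (loc)$\Rightarrow$(lim) has content even when $X$ and $S$ are affine: ind-smoothness of an arbitrary ring map is Zariski local (Theorem \ref{T:local}). The method also shows that a regular homomorphism of Noetherian $\ZZ^r$-graded rings is a colimit of smooth \emph{graded} algebras (Theorem \ref{T:graded}).
\end{remark}

\begin{remark}\label{R:method}
For a single morphism $X\to Y$, factoring through a smooth scheme is not a local condition on $X$ (Example \ref{E:single}). The local smoothings therefore have to be chosen in a particular order. Suppose $X=X_\pi\cup X'$, where $X_\pi$ is the non-vanishing locus of a section of a line bundle.
\begin{enumerate}
\item \emph{Smooth $Y$ over $X_\pi$}, without regard to what happens where $\pi=0$. Call the result $Y_1$.
\item \emph{Smooth $Y_1$ over $X'$}, by induction. The result $Y_2\to Y_1$ may be singular over $X_\pi$.
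\item \emph{Interpolate.} We show that $Y_2\to Y_1$ factors through a scheme that is smooth over both opens (Proposition \ref{P:glue}). This step involves only finitely presented schemes.
\end{enumerate}
\end{remark}

\begin{remark}[Related work]
We know of no published treatment of the non-affine case. In the affine case, Spivakovsky \cite{Spi} shows that the smoothing can be taken smooth over the smooth locus of the given algebra, and Tang \cite{Tang} shows that over suitable Noetherian bases, ind-smoothness of a flat map can be tested on a stratification of the base.

The closest antecedent of Proposition \ref{P:glue} is the desingularization lemma in Popescu's proof \cite[Tag 07CR]{Stacks}, from which we take the treatment of $\pi$-torsion. There $\pi$ lies in the base ring and an approximate solution is given modulo a power of $\pi$. Here $\pi$ is not in the base, and we manufacture the approximate solution with a variant of N\'eron's dilatation \cite[\S3.2]{BLR}. We also use Elkik's symmetric algebra trick \cite{Elkik} and Tougeron's form of Newton's method \cite[Chapter III]{Tougeron}. The passage between schemes and multigraded rings follows Brenner and Schr\"oer \cite{BS}. Popescu's theorem itself is used as a black box.
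\end{remark}

\tableofcontents

\section{Terminology}\label{S:terminology}

Rings are commutative. \emph{Graded} means graded by $\Gamma=\ZZ^r$ for a fixed $r\ge0$, and maps of graded rings preserve degrees. A \emph{graded polynomial algebra} has finitely many homogeneous variables, of arbitrary degrees. Every graded $R$-algebra is a filtered colimit of finitely presented graded ones. We say that $\Lambda$ is \emph{graded ind-smooth} over $R$ if it is a filtered colimit of smooth graded $R$-algebras. Equivalently, every map to $\Lambda$ from a finitely presented graded $R$-algebra factors through a smooth graded one. Given $R\to B\to\Lambda$ and a subset $W\subseteq\spec\Lambda$, we say that $B$ is \emph{smooth along $W$} if $R\to B$ is smooth at every point of the image of $W$.

\begin{definition}\label{D:enough}
Let $X$ be a quasi-compact quasi-separated scheme. A \emph{chart} is a pair $(U,\pi)$, where $\pi$ is a global section of a line bundle and $U\subseteq X_\pi$ is an affine open, such that $H^0(X_\pi,N)\to H^0(U,N)$ is bijective for every line bundle $N$ on $X$. We say that $X$ has \emph{enough line bundles} if it is covered by charts.
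\end{definition}

A scheme with an ample family is covered by affine opens $X_\pi$, and these are charts. On a connected regular Noetherian scheme every non-empty affine open $U$ is a chart: let $\pi$ be the canonical section of $\OO(D)$, where $D$ is the divisorial part of $X\smallsetminus U$, so that $X_\pi\smallsetminus U$ has codimension at least $2$.

If $(U,\pi)$ is a chart and $g\in\OO(U)$, then $g\pi^n$ extends to a global section $s$ for some $n$, and $(U_g,\pi s)$ is a chart \cite[Tag 01PW]{Stacks}. So if $X$ has enough line bundles, it has a basis of charts that use only powers of finitely many line bundles.

Let $\Lambda$ be a graded ring and let $\pi_1,\dots,\pi_m$ be homogeneous elements such that each $\Lambda_{\pi_i}$ contains homogeneous units of every degree. Then $\Lambda_{\pi_i}$ is a Laurent polynomial ring in $r$ variables over its degree zero part $\Lambda_{(\pi_i)}$, and $\Lambda_{(\pi_i\pi_j)}$ is a localization of $\Lambda_{(\pi_i)}$ at one element. We write $\proj(\Lambda,\pi)$ for the scheme obtained by gluing the $\spec\Lambda_{(\pi_i)}$ along the $\spec\Lambda_{(\pi_i\pi_j)}$ (cf.~\cite{BS}). A graded map $\Lambda\to\Lambda'$ induces an affine morphism $\proj(\Lambda',\pi)\to\proj(\Lambda,\pi)$.

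\section{Proof of Theorem \ref{T:main}(i)}\label{S:proof}

The main work is Proposition \ref{P:glue}. We prepare for it with two lemmas, the first of which is a graded form of \cite[Lemme 3]{Elkik}.

\begin{lemma}\label{L:presentation}
Let $R$ be a Noetherian graded ring, $A$ a finitely generated graded $R$-algebra, and $\pi\in A$ a homogeneous element such that $A_\pi$ is smooth over $R$. Then there are a graded polynomial algebra $P=R[x_1,\dots,x_n]$, homogeneous ideals $I\subseteq\fk$ with $P/\fk=A$, a homogeneous lift of $\pi$ to $P$, homogeneous elements $f_1,\dots,f_c\in I$, and an integer $e\ge1$ such that
\begin{enumerate}[\rm(a)]
\item the map of graded $R$-algebras $P/I\to A$ has a section,
\item $\pi^eI\subseteq(f_1,\dots,f_c)+\fk I$, and
\item if $J$ is the $c\times n$ Jacobian matrix of the $f_j$, then $JG\equiv\pi^e\cdot 1\pmod\fk$ for some matrix $G$ over $P$ whose entry $G_{ij}$ is homogeneous of degree $\deg x_i-\deg f_j+e\deg\pi$.
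\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=P_0/I_0$ with $P_0$ a graded polynomial algebra, and lift $\pi$ to $P_0$. Choose an exact sequence of graded $A$-modules
\[0\to K\to F\to I_0/I_0^2\to0,\]
where $F$ is free on a finite homogeneous basis $\eta$. Set $P=P_0[\eta]$ and $\fk=(I_0,\eta)$, and let $I$ be the kernel of $P\to\Sym_A(I_0/I_0^2)$. Then (a) is clear.

The ideal $I$ is generated by $I_0$ and by the linear forms in $\eta$ that reduce into $K$. Separating degrees in $\eta$ gives $I/\fk I\cong I_0/I_0^2\oplus K$. Since $(I_0/I_0^2)_\pi$ is projective, the sequence above splits after inverting $\pi$, and the degree zero component of a splitting is a graded splitting. So $(I/\fk I)_\pi\cong F_\pi$ has a basis of homogeneous elements $f_1,\dots,f_c$, which we may take in $I$. This gives (b) for all large $e$.

The algebra $(P/I)_\pi$ is smooth over $R$, so $d\colon(I/I^2)_\pi\to(P/I)_\pi^n$ is split injective. Tensoring with $A_\pi$, we see that $J$ has a right inverse over $A_\pi$. Taking homogeneous components and clearing denominators gives (c) for all large $e$.
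\end{proof}

The next lemma describes a dilatation. It is built from the symmetric algebra instead of the Rees algebra, which allows $\pi$ to be a zerodivisor.

\begin{lemma}\label{L:dilatation}
Let $R$ be a Noetherian graded ring, $Q$ a graded polynomial algebra over $R$, $T=Q/\fn$ a graded quotient, and $\pi\in Q$ a homogeneous element. Suppose $\pi^b$ kills the $\pi$-power torsion of $T$. For $N\ge1$ set
\[Q'=\Sym_Q(\fn)\big/\bigl(g-\pi^N[g]:g\in\fn\bigr),\]
where $[g]$ denotes $g$ regarded as an element of $\Sym^1$. Grade $Q'$ by $\deg[g]=\deg g-N\deg\pi$, and embed $\spec T$ in $\spec Q'$ by $[g]\mapsto0$.

Let $z\in\spec T$ be a point at which $\pi$ is invertible or $T$ is smooth over $R$. Then $Q'$ is smooth over $R$ at $z$, and $\pi^b$ kills the $\pi$-power torsion of the local ring $Q'_z$.
\end{lemma}

\begin{proof}
We have $Q'_\pi=Q_\pi$, which settles the case $\pi(z)\ne0$. Suppose $T$ is smooth at $z$. Then near $z$ the ideal $\fn$ is generated by a regular sequence $g_1,\dots,g_d$ whose differentials are linearly independent at $z$ \cite[17.12.1, 17.12.2]{EGA}. The relations among the $g_i$ are generated by the Koszul relations, so near $z$ we have $\Sym(\fn)=Q[w_1,\dots,w_d]/(g_iw_j-g_jw_i)$, with $w_i=[g_i]$. These relations follow from the equations $g_i=\pi^Nw_i$. Hence, near $z$,
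\[Q'=Q[w_1,\dots,w_d]/(g_1-\pi^Nw_1,\dots,g_d-\pi^Nw_d).\]
The $w_i$ vanish at $z$, so the differentials of these equations at $z$ are $dg_i-\pi^Ndw_i$. They are linearly independent, so $Q'$ is smooth at $z$.

Let $\widehat Q$ be the $\fn$-adic completion of $Q_z$, and let $O$ be the $(w)$-adic completion of $Q'_z$. The map $Q_z\to O$ sends $\fn$ into $\pi^N(w)$, so it extends to $\widehat Q$. Since $T_z$ is formally smooth over $R$, the surjection $\widehat Q\to T_z$ has a section $s$. Near $z$, the inclusion $\spec T\subseteq\spec Q'$ is an immersion of smooth schemes of codimension $d$, so $w_1,\dots,w_d$ is a regular sequence in $Q'_z$. Therefore the composite $T_z\xrightarrow{s}\widehat Q\to O$ induces an isomorphism $T_z[[w_1,\dots,w_d]]\cong O$.

Let $\bar\pi$ be the image of $\pi$ in $T_z$. Then $\pi-s(\bar\pi)\in\fn\widehat Q$, so in $O$ we have $s(\bar\pi)=\pi(1-\pi^{N-1}y)$ with $y\in(w)$. Thus $\pi$ is a unit multiple of the constant power series $\bar\pi$. Working coefficient by coefficient, we see that $\pi^b$ kills the $\pi$-power torsion of $O$, and hence that of its subring $Q'_z$.
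\end{proof}

\begin{proposition}\label{P:glue}
Let $R$ be a graded ring and $h\colon A\to T$ a map of finitely presented graded $R$-algebras. Suppose that $A_\pi$ is smooth over $R$ for a homogeneous element $\pi\in A$, and that $T$ is smooth over $R$ on a quasi-compact open $U\subseteq\spec T$. Then $h$ factors as $A\to B\to T$, where $B$ is a finitely presented graded $R$-algebra that is smooth along $D(h(\pi))\cup U$.
\end{proposition}

\begin{proof}
The data and hypotheses descend to a finitely generated graded subring of $R$ \cite[17.7.8]{EGA}, and the conclusion is stable under base change. So we may assume $R$ is Noetherian.

Apply Lemma \ref{L:presentation} to $A$. Write $T=Q/\fn$ with $Q$ a graded polynomial algebra, and lift $P\to A\to T$ to a graded map $\varphi\colon P\to Q$. Then $\varphi(\fk)\subseteq\fn$. In any $Q$-algebra we write $\pi$ for the image of $\varphi(\pi)$. Choose $b$ so that $\pi^b$ kills the $\pi$-power torsion of $T$. Set $M=\max(b,e)$ and $N=M+e$, and form $Q'$ as in Lemma \ref{L:dilatation}.

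\underline{Step 1}: We solve the equations $f_1=\dots=f_c=0$. Let $v$ be a column of new variables with $\deg v_j=\deg f_j-N\deg\pi$. Define a graded map
\[\psi\colon P\to Q'[v_1,\dots,v_c],\qquad\psi(x)=\varphi(x)+\pi^M\varphi(G)v.\]
Taylor expansion gives
\[\psi(f)=\varphi(f)+\pi^M\varphi(JG)v+\pi^{2M}\rho,\]
where $\rho$ is a column of homogeneous elements of $(v)^2$. By (c), $JG=\pi^e\cdot1+E$ for a matrix $E$ with entries in $\fk$. The entries of $\varphi(f)$ and $\varphi(E)$ lie in $\fn$, so in $Q'$ we have $\varphi(f)=\pi^N[\varphi(f)]$ and $\varphi(E)=\pi^N[\varphi(E)]$. Hence $\psi(f)=\pi^N\Phi$, where
\[\Phi=[\varphi(f)]+v+\pi^M[\varphi(E)]v+\pi^{M-e}\rho.\]
The entry $\Phi_j$ is homogeneous of degree $\deg v_j$. Let $C=Q'[v]/(\Phi_1,\dots,\Phi_c)$, and regard $\psi$ as a map $P\to C$. It kills $f_1,\dots,f_c$.

Sending $v$ and all $[g]$ to zero gives a surjection $C\to T$, whose kernel we call $\fw$. The matrix $\partial\Phi/\partial v$ is the identity modulo $\fw$, so $Q'\to C$ is \'etale at every point of $\spec T$. Since $\psi\equiv\varphi$ modulo $\pi^M\fw$ and $\varphi(\fk)\subseteq\pi^N\fw$, we also have
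\begin{equation}\label{E:small}
\psi(\fk)\subseteq\pi^M\fw.\tag{$\ast$}
\end{equation}

\underline{Step 2}: We show that the remaining equations hold at every point $z\in D(\pi)\cup U\subseteq\spec T$. By Lemma \ref{L:dilatation} and Step 1, $C$ is smooth over $R$ at $z$. The elements $\pi^b$ and $\pi^{b+1}$ have the same annihilator in $Q'_z$, and hence in the flat extension $C_z$.

Let $\fa=\psi(I)C_z$. Since $\psi(\pi)\equiv\pi$ modulo $\pi^M\fw$ and $M\ge1$, the element $\psi(\pi)$ is a unit multiple of $\pi$ in $C_z$. Applying $\psi$ to (b) and using \eqref{E:small}, we get
\[\pi^e\fa\subseteq\pi^M\fw\fa\subseteq\fw\cdot\pi^e\fa.\]
By Nakayama's lemma, $\pi^e\fa=0$. By \eqref{E:small}, every element of $\fa$ has the form $\pi^My$. Then $\pi^{M+e}y=0$, so $\pi^by=0$, so $\pi^My=0$. Thus $\fa=0$.

\underline{Step 3}: Let $B=C/\psi(I)C$. By Step 2, $\spec B$ agrees with $\spec C$ in a neighborhood of each $z\in D(\pi)\cup U$, so it is smooth there. By \eqref{E:small}, $C\to T$ factors through $B$. The composite $P/I\to B\to T$ equals $P/I\to A\to T$, so composing with the section from (a) gives the required factorization of $h$.
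\end{proof}

The next two lemmas are routine devices from the proof of Popescu's theorem, in graded form. In both, $R\to\Lambda$ is a map of graded rings.

\begin{lemma}\label{L:spread}
Let $A\to\Lambda$ be a map from a finitely presented graded $R$-algebra, and let $\pi\in\Lambda$ be homogeneous. Suppose $A\to\Lambda_\pi$ factors through a smooth graded $R$-algebra $C$. Then $A\to\Lambda$ factors through a finitely presented graded $R$-algebra $A'$ containing a homogeneous lift $s$ of $\pi$ such that $A'_s$ is smooth over $R$.
\end{lemma}

\begin{proof}
Let $s$ be a variable mapping to $\pi$. Choose a finite homogeneous presentation $C[s^{\pm1}]=A[s^{\pm1}][y]/(r)$. After multiplying the generators $y_i$ by powers of $s$, their images in $\Lambda_\pi$ lift to homogeneous elements of $\Lambda$. This defines $A[s,y]\to\Lambda$. After multiplying the relations $r_j$ by powers of $s$, they lie in $A[s,y]$ and vanish in $\Lambda$. Take $A'=A[s,y]/(r)$.
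\end{proof}

\begin{lemma}\label{L:upgrade}
Let $B\to\Lambda$ be a map from a finitely presented graded $R$-algebra, and let $\pi_1,\dots,\pi_m\in B$ be homogeneous. If $B$ is smooth along $\bigcup D(\pi_i)\subseteq\spec\Lambda$, then $B\to\Lambda$ factors through a finitely presented graded $R$-algebra $B'$ such that every $B'_{\pi_i}$ is smooth over $R$.
\end{lemma}

\begin{proof}
The smooth locus of $B$ is stable under $\GG_m^r$, so its complement is defined by a homogeneous ideal. By quasi-compactness there are finitely many homogeneous $h_j\in B$ such that each $B_{h_j}$ is smooth and $\bigcup D(\pi_i)\subseteq\bigcup D(h_j)$ in $\spec\Lambda$. So for some $n\ge1$ we can write $\pi_i^n=\sum_jh_j\lambda_{ij}$ with $\lambda_{ij}\in\Lambda$ homogeneous. Set
\[B'=B[z_{ij}]\big/\bigl(\pi_i^n-\textstyle\sum_jh_jz_{ij}:1\le i\le m\bigr),\]
with $z_{ij}\mapsto\lambda_{ij}$. Each $B'_{h_j}$ is a polynomial ring over $B_{h_j}$, and $D(\pi_i)\subseteq\bigcup D(h_j)$ in $\spec B'$.
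\end{proof}

\begin{proposition}\label{P:cover}
Let $R\to\Lambda$ be a map of graded rings, and let $\pi_1,\dots,\pi_m\in\Lambda$ be homogeneous elements such that each $\Lambda_{\pi_i}$ is graded ind-smooth over $R$. Then every map $A\to\Lambda$ from a finitely presented graded $R$-algebra factors through a finitely presented graded $R$-algebra that is smooth along $\bigcup D(\pi_i)$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By Lemma \ref{L:spread}, $A\to\Lambda$ factors through some $A'$ containing a lift $s$ of $\pi_m$ with $A'_s$ smooth. By the inductive hypothesis applied to $A'$, the map $A'\to\Lambda$ factors through some $T$ that is smooth along $\bigcup_{i<m}D(\pi_i)$. The image of this set in $\spec T$ lies in a quasi-compact open $U$ on which $T$ is smooth. Now apply Proposition \ref{P:glue} to $A'\to T$, $s$, and $U$.
\end{proof}

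\step{Proof of Theorem \ref{T:main}(i)}
For (lim)$\Rightarrow$(loc), cover one term of the inverse system by small affine opens and take their preimages. For Noetherian schemes, (reg)$\Rightarrow$(loc) is Popescu's theorem and (loc)$\Rightarrow$(reg) is \cite[Tag 07EP]{Stacks}.

\step{(loc)$\Rightarrow$(lim)}
If $U$ and $V$ are as in (loc), then so are any affine opens $U'\subseteq U$ and $V'\subseteq V$ with $f(U')\subseteq V'$. Indeed, $\OO(U')$ is smooth over $\OO(U)$, hence ind-smooth over $\OO(V)$, and it is unchanged by base change to $\OO(V')$. By \S\ref{S:terminology} we can therefore choose line bundles $M_1,\dots,M_s$ on $S$ and $L_1,\dots,L_r$ on $X$, with $L_a=f^*M_a$ for $a\le s$, and finite covers by charts $(V_j,\rho_j)$ of $S$ and $(U_i,\pi_i)$ of $X$, such that:
\begin{itemize}
\item the $\rho_j$ and $\pi_i$ are homogeneous elements of the graded rings
\[R=\bigoplus_{a\in\ZZ^s}H^0(S,M_1^{a_1}\otimes\dots\otimes M_s^{a_s})\quad\text{and}\quad\Lambda=\bigoplus_{a\in\ZZ^r}H^0(X,L_1^{a_1}\otimes\dots\otimes L_r^{a_r});\]
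\item every $M_a$ is trivial on every $V_j$, and every $L_a$ is trivial on every $U_i$;
\item each $U_i$ maps into some $V_{j(i)}$, and $\OO(V_{j(i)})\to\OO(U_i)$ is ind-smooth.
\end{itemize}
We grade $R$ by $\ZZ^s\subseteq\ZZ^r$. By the definition of a chart and \cite[Tag 01PW]{Stacks}, compatible trivializations identify $R_{\rho_{j(i)}}\to\Lambda_{\pi_i}$ with
\[\OO(V_{j(i)})[t_1^{\pm1},\dots,t_s^{\pm1}]\longrightarrow\OO(U_i)[t_1^{\pm1},\dots,t_r^{\pm1}].\]
In particular $\Lambda_{\pi_i}$ is graded ind-smooth over $R$. Put $Y=\proj(\Lambda,\pi)$ and $Z=\proj(R,\rho)$, the latter formed with the $\ZZ^s$-grading. The canonical morphisms $X\to Y$ and $S\to Z$ restrict to open immersions on the charts, so they are \'etale and finitely presented. They are compatible with $f$ and the natural morphism $Y\to Z$.

We first show that $Y\to Z$ is pro-smooth. Choose a map $A_0\to\Lambda$ from a finitely presented graded $R$-algebra containing homogeneous lifts of the $\pi_i$, such that $(A_0)_{\pi_i}$ contains homogeneous units of every degree and an inverse of $\rho_{j(i)}$. The finitely presented graded $A_0$-algebras $B$ with a map to $\Lambda$ form a filtered category with colimit $\Lambda$. By Proposition \ref{P:cover} and Lemma \ref{L:upgrade}, those for which every $B_{\pi_i}$ is smooth over $R$ are cofinal. For such $B$, let $Y_B=\proj(B,\pi)$. This is a $Z$-scheme. Its affine pieces $B_{(\pi_i)}$ are retracts of the smooth $\OO(V_{j(i)})$-algebras $B_{\pi_i}=B_{(\pi_i)}[t_1^{\pm1},\dots,t_r^{\pm1}]$, so $Y_B\to Z$ is smooth and finitely presented. The transition maps are affine and $Y=\varprojlim Y_B$. The index category can be replaced by a directed set \cite[Tag 0032]{Stacks}.

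Now $X\to Y$ descends to a finitely presented \'etale morphism $X_B\to Y_B$ for large $B$, and $X=\varprojlim X_B$ \cite[8.8.2, 17.7.8]{EGA}. Since $S\to Z$ is finitely presented, $f$ descends to a $Z$-morphism $X_B\to S$ for large $B$ \cite[8.13.1]{EGA}. This morphism is smooth and finitely presented, because $X_B\to Z$ is and $S\to Z$ is \'etale and quasi-separated. \hfill$\square$

\section{Ind-smoothness is Zariski local}\label{S:local}

We record the case $r=0$ of \S\ref{S:proof}, which involves no line bundles.

\begin{theorem}\label{T:local}
Let $R\to\Lambda$ be a ring homomorphism.
\begin{enumerate}[i.]
\item If $\pi_1,\dots,\pi_m\in\Lambda$ generate the unit ideal and each $\Lambda_{\pi_i}$ is ind-smooth over $R$, then $\Lambda$ is ind-smooth over $R$.
\item If $R$ and $\Lambda$ are Noetherian and $R\to\Lambda$ is regular on an open set $U\subseteq\spec\Lambda$, then $\Lambda$ is a filtered colimit of finitely generated $R$-algebras that are smooth along $U$.
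\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition \ref{P:cover}, and then Lemma \ref{L:upgrade} to the single element $1$. For (ii), cover $U$ by finitely many principal opens and apply Popescu's theorem and Proposition \ref{P:cover}.
\end{proof}

\begin{remark}
Part (ii) is a form of Popescu's theorem for homomorphisms that are not regular. It applies, for example, when $\Lambda$ is local and $R\to\Lambda$ is regular on the punctured spectrum.
\end{remark}

\section{Counterexamples to global desingularization}\label{S:counter}

We first show why the order of the steps in Remark \ref{R:method} matters.

\begin{example}[A morphism that factors through smooth schemes locally but not globally]\label{E:single}
Let $Y=\spec k[x,y,z]/(xy)$. Let $T\subseteq Y$ be the union of the lines $x=y=0$, $y=z=0$, and $x=z-1=0$. The open set $z\ne1$ of $T$ lies in the plane $y=0$, and the open set $z\ne0$ lies in the plane $x=0$. Suppose $T\to Y$ factored through a smooth $k$-scheme. Since $T$ is connected, it would factor through an irreducible one, and so $T$ would lie in one of the two planes. It does not. \hfill$\diamond$
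\end{example}

For Theorem \ref{T:main}(ii) we use a rigidity property of regular schemes. Its proof is the classical argument for purity of exceptional loci.

\begin{lemma}\label{L:rigid}
Let $O$ be a regular local ring of dimension $2$ and let $Y$ be a regular scheme. Suppose $g_1,g_2\colon\spec O\to Y$ agree on the punctured spectrum, and send the closed point to $y_1$ and $y_2$. Then $\OO_{Y,y_1}$ and $\OO_{Y,y_2}$ have the same image in $O$.
\end{lemma}

\begin{proof}
Both maps land in one connected component, so we may assume $Y$ is integral. Let $u\in\OO_{Y,y_2}$, and let $D$ be the polar divisor of the rational function $u$. It is Cartier because $Y$ is regular. Since $y_2\notin D$, the preimage $g_2^{-1}(D)$ is empty, so $g_1^{-1}(D)$ is supported at the closed point. It is defined by one equation, so it is empty by Krull's principal ideal theorem. Thus $u\in\OO_{Y,y_1}$. The elements $g_1^*u$ and $g_2^*u$ agree on the punctured spectrum, so they are equal. This gives one inclusion, and the other follows by symmetry.
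\end{proof}

\begin{example}[A regular morphism that is not a limit of smooth morphisms]\label{E:main}
Let $k$ be a field and let
\[S=\spec k[a,b,c,d]/\bigl((a,b)\cap(c,d)\bigr).\]
This is the union of two planes $S'$ and $S''$ meeting at the origin $o$, so $S\smallsetminus o=V'\sqcup V''$ is a disjoint union of two punctured planes. Let $K=k(t_i:i\in\ZZ)$, and let $\sigma$ be the $k$-automorphism $t_i\mapsto t_{i+1}$. Define $X$ by gluing two copies $X_1$ and $X_2$ of $S_K$ along $V'_K\sqcup V''_K$, using the identity on $V'_K$ and $\mathrm{id}\times\spec\sigma$ on $V''_K$. The gluing map is an $S$-morphism, so $X$ is a Noetherian $S$-scheme. Since $K$ is ind-smooth over $k$, the morphism $X\to S$ is regular. Let $o_i\in X_i$ be the point over $o$. Its residue field is $K$.

Let $g\colon X\to Y$ be an $S$-morphism to a smooth $S$-scheme, and let $F_i\subseteq K$ be the image of the residue field of $g(o_i)$. We claim that $F_1=k$.

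Let $O$ be the local ring of $\mathbb A^2_K$ at the origin. The closed subscheme $Y\times_SS'$ of $Y$ is regular. The two copies of $S'_K$ in $X$ give two maps from $\spec O$ to it, and these agree on the punctured spectrum. Lemma \ref{L:rigid} gives $F_1=F_2$. The two copies of $S''_K$ give two maps from $\spec O$ to $Y\times_SS''$, which agree on the punctured spectrum after one of them is composed with $\sigma$. Now Lemma \ref{L:rigid} gives $F_1=\sigma^{\pm1}(F_2)$. Hence $\sigma(F_1)=F_1$. The field $F_1$ is finitely generated over $k$, so it lies in $k(t_{-n},\dots,t_n)$ for some $n$. Applying $\sigma^{2n+1}$, it also lies in $k(t_{n+1},\dots,t_{3n+1})$. These fields intersect in $k$, which proves the claim.

It follows that the two distinct $S$-morphisms $o_1$ and $o_1\circ\spec\sigma$ from $\spec K$ to $X$ become equal after composing with any $S$-morphism from $X$ to a smooth $S$-scheme. So $X$ is not the limit of any diagram of smooth $S$-schemes. This proves Theorem \ref{T:main}(ii). \hfill$\diamond$
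\end{example}

\begin{remark}
Assuming that the morphism is affine does not help. Let $S^+$ be $S$ with a doubled origin. Then $X\to S^+$ is affine and regular. It is not pro-smooth, because $S^+$ is \'etale over $S$.
\end{remark}

Example \ref{E:main} uses non-separatedness in an essential way, and Theorem \ref{T:main}(i) leaves out separated schemes without ample families.

\begin{question}\label{Q:separated}
Is every regular morphism of separated Noetherian schemes pro-smooth? Is this true if every coherent sheaf on the source and on the target is a quotient of a vector bundle?
\end{question}

\section{Application to graded rings}\label{S:graded}

In the proof of Theorem \ref{T:main} we only needed smoothness where the torus $\GG_m^r$ acts freely. Proposition \ref{P:glue} has no such restriction, and it gives the following.

\begin{theorem}\label{T:graded}
Every regular homomorphism $R\to\Lambda$ of Noetherian $\ZZ^r$-graded rings is graded ind-smooth.
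\end{theorem}

\begin{remark}\label{R:test}
For any module $M$ over a graded ring $\Lambda$, the group $M[\Gamma]=\bigoplus_{a\in\Gamma}Mt^a$ is a graded $\Lambda$-module via $\lambda\cdot mt^a=\lambda m\,t^{a+\deg\lambda}$. For graded $N$, the degree zero part of $M[\Gamma]\otimes_\Lambda N$ is $M\otimes_\Lambda N$. So flatness of a graded module, and universal injectivity of a graded map, can be tested by tensoring with graded modules.
\end{remark}

We first treat the local case. Step 2 below is a version of Luna's fundamental lemma \cite{Luna} for flat maps that are not of finite type.

\begin{lemma}\label{L:graded-local}
Theorem \ref{T:graded} holds if $\Lambda$ has a homogeneous prime $\fq$ such that every homogeneous element outside $\fq$ is a unit.
\end{lemma}

\begin{proof}
Let $\fp$ be the preimage of $\fq$ in $R$, and let $\Gamma_0\subseteq\Gamma$ be the group of degrees of homogeneous units of $\Lambda$. For a graded module $M$, write $M=M^0\oplus M^+$, where $M^0$ is the sum of the components with degree in $\Gamma_0$ and $M^+$ is the sum of the others. Then $\Lambda^+\subseteq\fq$. Every graded $\Lambda/\fq$-module is free. Nakayama's lemma and Krull's intersection theorem hold for finitely generated graded $\Lambda$-modules with respect to $\fq$.

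\underline{Step 1}: We reduce to the case $\Lambda^+\subseteq\fp\Lambda$. Choose homogeneous $x_1,\dots,x_c\in\Lambda^+$ giving a basis of the $\Lambda/\fq$-module $E=(\fq/(\fq^2+\fp\Lambda))^+$. We claim that the map $R[x_1,\dots,x_c]\to\Lambda$ from the polynomial ring is regular.

By Andr\'e's theorem, a map of Noetherian rings $R'\to\Lambda$ is regular if and only if the Andr\'e--Quillen homology $H_1(R',\Lambda,M)$ vanishes for all $\Lambda$-modules $M$ \cite[Suppl\'ement, Th\'eor\`eme 30]{Andre}. By the transitivity sequence, it is then enough to show that the map
\[M^c\to M\otimes_\Lambda\Omega_{\Lambda/R}\]
given by $dx_1,\dots,dx_c$ is injective for all $M$. By Remark \ref{R:test} we may assume $M$ is graded and finitely generated. The projection $\Lambda\to\Lambda^+\to E$ is an $R$-derivation, as one checks on products of homogeneous elements, and it sends the $x_i$ to a basis. This gives injectivity for $M=\Lambda/\fq$. The module $\Omega_{\Lambda/R}$ is flat by Popescu's theorem, so d\'evissage gives injectivity for each $M/\fq^nM$. Krull's theorem then gives it for $M$.

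We may therefore replace $R$ by $R[x_1,\dots,x_c]$ and assume $E=0$. Comparing degrees, we get $\Lambda^+\subseteq\fq\Lambda^++\fp\Lambda$, so $\Lambda^+\subseteq\fp\Lambda$ by Nakayama's lemma.

\underline{Step 2}: We show that $\Lambda=R\otimes_{R^0}\Lambda^0$ and that $R^0\to\Lambda^0$ is regular. The rings $R^0$ and $\Lambda^0$ are direct summands of $R$ and $\Lambda$, so they are Noetherian.

Suppose $M$ is a graded $R$-module with $M^0=0$. We claim that $(M\otimes_R\Lambda)^0=0$. We may assume $M$ is finitely generated. The graded pieces of the $\fp$-adic filtration of $M\otimes_R\Lambda$ are quotients of the modules $(\fp^iM/\fp^{i+1}M)\otimes_R\Lambda/\fp\Lambda$. These vanish in degrees belonging to $\Gamma_0$, because $\Lambda/\fp\Lambda$ is concentrated in those degrees. The claim follows from Krull's theorem.

For any graded $R$-module $M$, the claim applies to the kernel and cokernel of $M^0\otimes_{R^0}R\to M$. Since $\Lambda$ is flat over $R$, we conclude that
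\[M^0\otimes_{R^0}\Lambda^0\xrightarrow{\ \sim\ }(M\otimes_R\Lambda)^0.\]
Letting $M$ run over the shifts of $R$ gives $R\otimes_{R^0}\Lambda^0=\Lambda$. If $N\to N'$ is an injection of $\Gamma_0$-graded $R^0$-modules, the claim applies to the kernel of $N\otimes_{R^0}R\to N'\otimes_{R^0}R$, so $N\otimes_{R^0}\Lambda^0\to N'\otimes_{R^0}\Lambda^0$ is injective. By Remark \ref{R:test}, $\Lambda^0$ is flat over $R^0$. Finally, $\spec R\to\spec R^0$ is surjective, so every fiber of $R^0\to\Lambda^0$ becomes a fiber of $R\to\Lambda$ after a field extension. By faithfully flat descent of regularity, it is geometrically regular.

\underline{Step 3}: Graded ind-smoothness is stable under base change, so by Step 2 we may assume $\Gamma=\Gamma_0$. Then $\Lambda$ is the group algebra $\Lambda_0[\Gamma]$ over its degree zero part. Let $\epsilon\colon\Lambda\to\Lambda_0$ be the augmentation. Given a map $A\to\Lambda$ from a finitely presented graded $R$-algebra, Popescu's theorem gives an ungraded factorization $A\xrightarrow{\alpha}B\xrightarrow{\beta}\Lambda$ with $B$ smooth over $R$. Grade $B[\Gamma]$ by placing $B$ in degree zero. The maps
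\[A\to B[\Gamma],\quad y\mapsto\alpha(y)\,t^{\deg y},\qquad\qquad B[\Gamma]\to\Lambda,\quad y\,t^a\mapsto\epsilon\beta(y)\,t^a\]
are graded, and their composite is the given map. The resulting structure map $R\to B[\Gamma]$ is the coaction $R\to R[\Gamma]$ followed by $R[\Gamma]\to B[\Gamma]$. The coaction differs from the inclusion by an automorphism of $R[\Gamma]$, so both maps are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graded}]
Let $W\subseteq\spec\Lambda$ be a closed set defined by a homogeneous ideal. We show by Noetherian induction on $W$ that every map $A\to\Lambda$ from a finitely presented graded $R$-algebra factors through one that is smooth along $W$. The case $W=\spec\Lambda$ and Lemma \ref{L:upgrade} then give the theorem.

We may assume $W$ is non-empty. Let $\fq$ be a generic point of $W$. It is a homogeneous prime. Lemma \ref{L:graded-local} applies to the localization of $\Lambda$ at all homogeneous elements outside $\fq$. Hence there is a homogeneous $\pi\notin\fq$ such that $A\to\Lambda_\pi$ factors through a smooth graded $R$-algebra. By Lemma \ref{L:spread}, $A\to\Lambda$ factors through some $A'$ containing a lift $s$ of $\pi$ with $A'_s$ smooth. By the inductive hypothesis, $A'\to\Lambda$ factors through some $T$ that is smooth along $W\cap V(\pi)$. Apply Proposition \ref{P:glue} to $A'\to T$, $s$, and the smooth locus of $T$. The resulting algebra is smooth along $D(\pi)\cup(W\cap V(\pi))$, which contains $W$.
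\end{proof}

\end{document}
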